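# Symplectic packings and singular curves: a short proof without blowing up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opshtein showed that ball packings of a closed symplectic 4-manifold with rational class correspond to symplectic curves dual to $k[\omega]$ with points of high multiplicity. We give a short proof. To get the curve, we subtract a Taylor polynomial from an ordinary Donaldson section. To get the packing, we follow the Liouville flow of a section defining the curve, which is controlled by one pointwise identity. The same proof covers ellipsoids, reducible curves and open balls of the limiting size.

## 1. The theorem

Let $(M,\omega)$ be a closed connected symplectic 4-manifold with $[\omega]$ rational. Call an integer $k>0$ *admissible* if $k\omega$ has integral periods. All embeddings are symplectic, and an embedding of a compact set means an embedding of a neighbourhood of it. Put $B(a)=\{\pi|z|^2<a\}\subset\mathbb C^2$.

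A *curve* is a compact set $\Sigma\subset M$ which is an embedded symplectic surface outside finitely many points, near each of which it is a complex curve in some Darboux chart. Its *components* are the closures of the connected components of its smooth part. It is *irreducible* if it has one component. It has *degree* $k$ if it is Poincaré dual to $k[\omega]$, and its area is then $k\int_M\omega^2$.

A *node of multiplicity* $m$ is a point where, in a Darboux chart, $\Sigma$ is a union of $m$ distinct complex lines. Allowing smooth branches merely tangent to such lines changes nothing. Each branch is then the graph of a function $O(|z|^2)$, and cutting it off near $0$ is a $C^1$-small change that keeps the branches disjoint away from $0$.

**Theorem 1** (Opshtein [O]). *For positive rationals $a_1,\dots,a_n$, the following are equivalent.*

*(a) The disjoint union of the closed balls $\overline B(a_i)$ embeds in $M$.*

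*(b) We have $\sum a_i^2<\int_M\omega^2$, and for every large admissible $k$ with all $ka_i\in\mathbb Z$ there is an irreducible curve of degree $k$ whose singularities are $n$ nodes, of multiplicities $ka_i+1$.*

*(c) For some $k$ there is such a curve, of area greater than $\sum(ka_i+1)a_i$.*

**The area hypothesis.** The inequality in (c) says that the branches at the nodes contain disjoint closed discs of areas $a_i$. This is exactly the "disjoint crosses" hypothesis of [O, Theorem 4], from which [O, Theorem 1] is deduced. For large $k$ it is equivalent to the volume inequality.

The hypothesis is left out of the wording of [O, Theorem 1], but cannot simply be dropped. Let $M$ be the double cover of $\mathbb{CP}^2$ branched over a general sextic, with a Kähler form in the pulled-back hyperplane class, so that $\int_M\omega^2=2$. The preimage of a bitangent line is irreducible, has degree $k=1$, and has two double points. Yet two disjoint closed balls $\overline B(1)$ cannot embed, since they would have full volume.

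### The two halves

We prove sharper statements, and we treat ellipsoids at the same time. **For balls, take $p=q=1$ throughout.** Fix coprime integers $p,q\ge1$ and put
$$H=\pi\Big(\frac{|z_1|^2}{p}+\frac{|z_2|^2}{q}\Big),\qquad E(a)=\{H<a\},\qquad \deg z_1^{\alpha_1}z_2^{\alpha_2}=\frac{\alpha_1}{p}+\frac{\alpha_2}{q}.$$
An *$m$-fold point* of $\Sigma$ is the centre of a Darboux chart in which $\Sigma$ is a cone
$$C=\{P=0\},\qquad P=\prod_{j=1}^m(z_1^p-\kappa_jz_2^q),$$
where $P$ has no repeated factor. For $p=q=1$ this is a node of multiplicity $m$.

**Theorem A.** *Suppose $\bigsqcup\overline E(a_i)$ embeds in $M$. For every large admissible $k$ and all integers $1\le m_i\le ka_i+1$, there is an irreducible curve of degree $k$ which has an $m_i$-fold point at the $i$-th centre and is smooth elsewhere.*

**Theorem B.** *Let $\Sigma$ be a curve of degree $k$ with distinct $m_i$-fold points $x_i$, and let $0<a_i\le m_i/k$. Suppose every component $S$ satisfies*
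$$\operatorname{area}(S)\ge pq\sum_i m_i(S)\,a_i,$$
*where $m_i(S)$ is the number of branches of $S$ at $x_i$. Then there is an embedding $\bigsqcup E(a_i)\to M$, with centres $x_i$, under which $\Sigma$ pulls back to the model cones.*

**Proof of Theorem 1.** Theorem A and volume comparison give (a)⇒(b). For (b)⇒(c), take $k$ so large that $k\int_M\omega^2>k\sum a_i^2+\sum a_i$. For (c)⇒(a), apply Theorem B to the sizes $a_i+\varepsilon$ with $\varepsilon$ small. ∎

Theorem A contains [O, Theorem 4(i)], and Theorem B contains [O, Theorems 4(ii) and 5]. Together they give both constructions behind the ellipsoid theorem [O, Theorem 3]. Section 5 recovers [O, Theorem 2]. I do not treat the variant for irrational classes or the boundary regularity discussed in [O].

### Earlier proofs, and what is new

*From packings to curves.* The only earlier proof I know is in [O]. It blows up the balls and makes a Donaldson curve meet the exceptional spheres positively, either by redoing Donaldson's iteration or by pseudoholomorphic curve theory. It then glues in discs and applies a smoothing lemma from an earlier paper. Ellipsoids require an orbifold version of Donaldson's construction ([O, §7]; see [GMZ] for the general theory).

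Our proof uses none of this. Its idea is that, in the natural Gaussian norm, a monomial of degree less than $ka$ is concentrated inside $E(a)$. Such monomials can therefore be deleted from a section without disturbing it elsewhere. Donaldson's original theorem is used once, on $M$ itself, as a black box. Some such input is unavoidable, since smoothing the nodes in Theorem 1 gives back his existence theorem in dimension four.

*From curves to packings.* The classical route is blow-up, inflation and blow-down [MP, LM, B1]. It was extended to cuspidal curves in [MSi], and [E] gives an algebraic version for projective varieties. Opshtein's effective route flows a neighbourhood of part of the curve along a Liouville field. It rests on a theory of residues and tame Liouville forms [O, §4], developed further in [OS]. To reach the limiting size it also needs an analysis of the flow on the real blow-up of the curve.

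We keep Opshtein's flow formula, so our proof is effective in the same sense. We take the Liouville form from a section, as Biran [B2] and Giroux [G] do for smooth divisors. Identity (1) below then replaces residues and tameness, for all the singularities at once. The limiting size follows by iterating one lemma.

## 2. One identity

Let $s$ be a section of a Hermitian line bundle with unitary connection $\nabla$. Split $\nabla s=\partial s+\bar\partial s$ using any compatible almost complex structure. In a unitary frame,
$$4\,\operatorname{Re}\nabla s\wedge\operatorname{Im}\nabla s\wedge\omega=\big(|\partial s|^2-|\bar\partial s|^2\big)\,\omega^2. \tag{1}$$
Indeed, if $\nabla s=\sum(\mu_j\,dz_j+\nu_j\,d\bar z_j)$ in unitary coordinates at a point, both sides equal $2\sum(|\mu_j|^2-|\nu_j|^2)\,\omega^2$.

Call a zero of $s$ *good* if $|\bar\partial s|<|\partial s|$ there. By (1), this means exactly that the zero is transverse and that $\omega$ is positive on the oriented zero set.

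From now on we work on a disjoint union of copies of $\mathbb C^2$, one for each $i$, and drop the index. Thus $a,m,P$ stand for $a_i,m_i,P_i$ on the $i$-th copy.

## 3. From packings to curves: proof of Theorem A

**Donaldson's theorem** ([D]; see [A] and [G, §B] for this formulation). *Fix a compatible almost complex structure $J$. There are $A,\eta>0$ with the following property. For every large admissible $k$, some Hermitian line bundle $L_k$ with a unitary connection of curvature $-2\pi ik\omega$ has a section $s_k$ with connected zero set, such that*
$$|s_k|,\ |\nabla s_k|,\ |\nabla^2s_k|\le A,\qquad |\bar\partial s_k|\le Ak^{-1/2},\qquad |s_k|+|\nabla s_k|\ge\eta. \tag{2}$$

Here and in the rest of this section, derivatives are measured in the metric $k\,\omega(\cdot,J\cdot)$.

Put $E_j=E(a+j\varepsilon)$, with $\varepsilon>0$ so small that $\overline E_4$ embeds, and choose $J$ standard there. Since $E_4$ is simply connected, we can identify $L_k|_{E_4}$ with the trivial holomorphic bundle carrying the norm
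$$|f(z)|_k=|f(z)|\,e^{-k\pi|z|^2/2}$$
and its Chern connection, which has the same curvature.

### Step 1. Make the section holomorphic on the ellipsoid

Consider the Bargmann projection [Ba]
$$F_k(z)=k^2\int_{E_4}s_k(\zeta)\,e^{k\pi(z-\zeta)\cdot\bar\zeta}\,d\mathrm{vol}(\zeta).$$
It is entire, and
$$|F_k(z)|_k\le Ak^2\int_{\mathbb C^2} e^{-k\pi|z-\zeta|^2/2}\,d\mathrm{vol}(\zeta)=4A.$$
We claim that
$$\|F_k-s_k\|_{C^1(\overline E_3)}\to0. \tag{3}$$

We argue by rescaling, as in [Mo]. Take any points $w_k\in\overline E_3$. The substitution
$$(Tf)(v)=f\big(w_k+v/\sqrt k\big)\,e^{-\pi\sqrt k\,v\cdot\bar w_k-k\pi|w_k|^2/2}$$
is a holomorphic isometry from the norm $|\cdot|_k$ to the norm $|\cdot|_1$, so it preserves (2). The domains of the functions $Ts_k$ exhaust $\mathbb C^2$. By Arzelà–Ascoli, every subsequence has a further subsequence converging in $C^1_{\rm loc}$ to an entire function $f$ with $|f|_1\le A$. Along it, dominated convergence gives
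$$TF_k(v)=\int Ts_k(u)\,e^{\pi(v-u)\cdot\bar u}\,d\mathrm{vol}(u)\ \longrightarrow\ \int_{\mathbb C^2} f(v+y)\,e^{-\pi y\cdot\bar v}\,e^{-\pi|y|^2}\,d\mathrm{vol}(y)=f(v).$$
The last equality is the mean value property. The functions $TF_k$ are holomorphic and locally uniformly bounded, so they also converge to $f$ in $C^1_{\rm loc}$. Hence the 1-jet of $F_k-s_k$ at $w_k$ tends to zero, which proves (3).

### Step 2. The low-order terms are negligible outside $E_2$

Let $Q_k$ be the sum of the terms of degree at most $k(a+\varepsilon)$ in the Taylor series of $F_k$. We claim that
$$\|Q_k\|_{C^1(\mathbb C^2\setminus E_2)}\to0. \tag{4}$$

There are $O(k^2)$ such terms $c_\alpha z^\alpha$. By Cauchy's inequalities, each satisfies $|c_\alpha z^\alpha|_k\le4A$ everywhere. The function $r\mapsto\alpha_j\log r-k\pi r^2/2$ has its maximum at $r_j=\sqrt{\alpha_j/(k\pi)}$ and has second derivative at most $-k\pi$. Therefore
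$$|c_\alpha z^\alpha|_k\le4A\exp\Big(-\frac{k\pi}{2}\sum_j(|z_j|-r_j)^2\Big).$$
The sum is the squared distance from $z$ to the torus $\{|z_j|=r_j\}$. On this torus $H=\deg(z^\alpha)/k$, so it lies in $\overline E_1$.

Hence $|Q_k|_k=O(k^2e^{-\gamma k})$, for some $\gamma>0$, on a fixed neighbourhood of $\mathbb C^2\setminus E_2$. Cauchy's estimate applied to $TQ_k$ gives the same bound for $\nabla Q_k$ outside $E_2$. This proves (4).

### Step 3. Delete them

Put $P=z_1^{pm}-z_2^{qm}$ and $G=z_1P$. The spare branch $\{z_1=0\}$ will be used to make the curve irreducible. Let
$$R=c_0G+c_1z_1^\ell+c_2z_2^\ell,\qquad c_0\ne0.$$
Here $\ell$ is so large that the last two terms have degree greater than $k(a+\varepsilon)$, and the $c_j$ are so small that $\|R\|_{C^1(\overline E_3)}\le1/k$.

Fix a cut-off function $\chi$, supported in $E_3$ and equal to $1$ near $\overline E_2$. For $t\in\mathbb C$ with $|t|<2$, define a section of $L_k$ by
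$$\sigma_t=s_k+\chi\,(F_k-s_k)+t\chi\,(R-Q_k).$$
By (2), (3) and (4), the following hold for all large $k$.

- All zeros of $\sigma_t$ outside $E_2$ are good.
- Every section on the segment from $s_k$ to $\sigma_0$ is transverse to zero. Hence $\sigma_0^{-1}(0)$ is connected.

Fix such a $k$, with $k\varepsilon\ge3$. Near $\overline E_2$ every $\sigma_t$ is holomorphic, and $\sigma_1=F_k-Q_k+R$. Since $z_1^\ell$ and $z_2^\ell$ have no common zero except $0$, Sard's theorem lets us choose $(c_1,c_2)$ so that the zeros of $\sigma_1$ in $E_2\setminus\{0\}$ are transverse. Then all zeros of $\sigma_1$ except the centres are good. At a centre,
$$\sigma_1=c_0(G+h),\qquad\text{where every term of $h$ has degree}>k(a+\varepsilon)\ge\deg G+1. \tag{5}$$

The set $\sigma_1^{-1}(0)$ is connected. To see this, consider the pairs $(z,t)$ for which $z\in E_2$ is a non-transverse zero of $\sigma_t$. They form an analytic set. It is proper over the $t$-disc, because the zeros on $\partial E_2$ are good. By Remmert's theorem, the image of an analytic set under a proper holomorphic map is analytic. Here the image omits $t=0$, so it is discrete.

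For $t$ outside this discrete set, $\sigma_t^{-1}(0)$ is isotopic to $\sigma_0^{-1}(0)$ and hence connected. Suppose $\sigma_1^{-1}(0)$ were a union of two disjoint nonempty closed sets. Each would contain a transverse zero, since the centres are not isolated zeros. Then $\sigma_t^{-1}(0)$ would be disconnected for all $t$ near $1$, a contradiction.

### Step 4. Two local moves at each centre

*Cut off $h$.* Let $D_\delta(z)=(\delta^{1/p}z_1,\delta^{1/q}z_2)$. Let $\rho$ be a cut-off function supported in $E(1)$ and equal to $1$ near $0$. Replace $G+h$ by
$$G_\delta=G+(1-\rho\circ D_\delta^{-1})\,h.$$
By (5), the function $\delta^{-\deg G}\,G_\delta\circ D_\delta$ is $O(\delta)$-close to $G$ in $C^1(\overline E(1))$, and it equals $G$ where $\rho=1$. Since $dG\ne0$ away from $0$, its ratio $|\bar\partial|/|\partial|$ is $O(\delta)$. Undoing the dilation multiplies this ratio by at most $\delta^{-|1/p-1/q|}$, and $|1/p-1/q|<1$.

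So for small $\delta$, the zeros other than the centre remain good. The new piece of the zero set is isotopic to $\{G=0\}\cap\overline E(1)$, which is connected. We now have a connected curve of degree $k$, equal to $\{z_1P=0\}$ near each centre and smooth elsewhere.

*Use the spare branch.* Push the disc $\{z_1=0\}$ to the graph $z_1=\tau\rho_1(z_2)$, where $\rho_1$ is a cut-off function with small support, equal to $1$ near $0$. For small $\tau>0$ the graph is symplectic and misses the centre. It meets every branch of $\{P=0\}$, transversally and only where $\rho_1\equiv1$.

Near each new double point the curve is $\{uv=0\}$ in holomorphic coordinates. Replace it by $\{uv=\tau'\rho_2(u,v)\}$, with $\rho_2$ another cut-off function and $\tau'>0$ small. This surface is smooth and complex where $\rho_2=1$, and $C^1$-close to the old curve elsewhere, so it is symplectic.

The homology class is unchanged, and each centre is now an $m$-fold point. Before this move the curve was connected, and its components met only at centres. The move joins all the branches at each centre through the smooth part. The resulting curve is therefore irreducible. ∎

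## 4. From curves to packings: proof of Theorem B

Let $\lambda_0=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ and $\omega_0=d\lambda_0$. Let $\xi$ generate the flow $(e^{2\pi it/p}z_1,e^{2\pi it/q}z_2)$. Then
$$\iota_\xi\omega_0=-dH,\qquad\lambda_0(\xi)=H,\qquad dP(\xi)=2\pi i\,mP. \tag{6}$$
Each branch of $C=\{P=0\}$ meets $\overline E(b)$ in a disc bounded by an orbit of period $pq$. This disc has area $pq\,b$.

Call an embedding $\varphi$ *adapted* if it sends the centres to the points $x_i$ and $\varphi^{-1}(\Sigma)=C$ on its domain.

**Lemma.** *Let $0<b<c<a$. Every adapted embedding $\varphi$ of $\overline E(b)$ agrees on $\overline E(b)$ with an adapted embedding of $E(c)$.*

The lemma implies Theorem B. The given Darboux charts are adapted embeddings of some small $\overline E(b^0)$. Choose $b^0<b^1<\cdots$ tending to $a$, extend successively to each $\overline E(b^j)$, and take the union. We now prove the lemma.

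### Step 1. Extend along the curve

Put $K=\overline E(b)\cup(C\cap\overline E(c))$. In the normalisation of each component of $\Sigma$, the set $\varphi(C\cap\overline E(b))$ consists of disjoint closed discs. Since $c<a$, the area hypothesis leaves room to attach to them disjoint collars of area slightly more than $pq(c-b)$, avoiding all other singular points. By Moser's argument, $\varphi|_C$ extends to an area-preserving map onto these collars. The isomorphism of symplectic normal bundles given by $d\varphi$ extends too, since a collar retracts to its inner boundary.

We use the symplectic neighbourhood theorem [MS, Ch. 3] in its usual relative form. A symplectomorphism of symplectic submanifolds, covered by an isomorphism of their symplectic normal bundles, extends to a neighbourhood of any compact part. An extension already given near a closed subset can be kept there.

This extends $\varphi|_{\overline E(b)}$ to a local symplectomorphism near $K$. It is injective on $K$, because the original $\varphi$ was adapted. It is therefore an adapted embedding of a small neighbourhood of $K$, which we still call $\varphi$.

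### Step 2. A section and its Liouville field

Let $K'$ be the union of $\varphi(K)$ and the remaining singular points. Near $K'$ the curve has a defining function $f$. We take $P\circ\varphi^{-1}$ near $\varphi(K)$, and a reduced holomorphic equation in a Darboux chart near each remaining point.

There is a Hermitian line bundle $L$ with a section $s$ that vanishes exactly on $\Sigma$, positively and transversally on the smooth part, and that equals $f$ in a unitary frame near $K'$. This is the usual construction of the bundle of a divisor, as follows. Make the normal bundle of the smooth part into a complex line bundle, trivialised by $df$ near $K'$. Its pull-back to a tubular neighbourhood has a tautological section, which agrees with $f$ to first order along $\Sigma$. Patch the two with a cut-off function and shrink the tube. Then glue to $(\mathbb C,f)$ near $K'$ and to $(\mathbb C,1)$ on $M\setminus\Sigma$ by matching the sections.

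Since $c_1(L)=k[\omega]$, there is a unitary connection $\nabla$ of curvature $-2\pi ik\omega$. On a contractible neighbourhood of each component of $K$ it pulls back to $d-2\pi ik\lambda_0+i\,dg$, for some real function $g$. Subtracting $i$ times the differential of a cut-off of $g$, we may assume that $g=0$ near $K$.

On $M\setminus\Sigma$ define $\beta$ and $X$ by
$$\beta=\frac1{2\pi k}\operatorname{Im}\frac{\nabla s}{s},\qquad\iota_X\omega=\beta.$$
Then $d\beta=-\omega$, so the flow $\psi^t$ of $X$ multiplies $\omega$ by $e^{-t}$.

In the frame $s/|s|$ we have $\nabla s=d|s|+2\pi ik|s|\beta$. Also $(Xu)\,\omega^2=2\,du\wedge\beta\wedge\omega$ for any function $u$. So (1) becomes
$$2\pi k\,X|s|^2=|\partial s|^2-|\bar\partial s|^2 \tag{7}$$
(compare [G, Lemma 12]).

Near a smooth point of $\Sigma$, the right side is positive. Near a singular point, use the complex structure of the Darboux chart. There $s$ is a holomorphic function times a smooth frame, so $|\bar\partial s|=O(|s|)$. By compactness of $M$, there is a constant $A'$ such that
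$$X|s|^2\ge-A'|s|^2\quad\text{on }M\setminus\Sigma.$$
Thus $|s|$ cannot reach $0$ in finite forward time, and **$\psi^t$ is defined on $M\setminus\Sigma$ for all $t\ge0$.**

### Step 3. Flow

Near $K$, the map $\varphi$ pulls $\beta$ and $X$ back to
$$\beta_0=\frac{d\arg P}{2\pi k}-\lambda_0$$
and its dual field $X_0$. These are defined on all of $\mathbb C^2\setminus C$. Let $\psi_0^t$ be the flow of $X_0$. By (6),
$$X_0H=\beta_0(\xi)=\frac mk-H\ \ge\ \frac mk-c>0\quad\text{on }E(c)\setminus C.$$
So $H$ decreases at a definite rate along backward trajectories in $E(c)\setminus C$. Each such trajectory has finite lifetime and stays in a compact subset of $E(c)$. It must therefore tend to $C$.

Next, $|dP|/|P|\to\infty$ as we approach any point of $C$. This is clear at smooth points, and at $0$ it follows from $|dP|\,|\xi|\ge2\pi m|P|$. Apply (7) to the section $P$ and the connection $d-2\pi ik\lambda_0$. For small $\delta$ it gives $X_0|P|>0$ on $E(c)\cap\{0<|P|<\delta\}$.

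Choose $b'\in(b,c)$ and $\delta>0$ so small that
$$U=E(b')\cup\{H<c,\ |P|<\delta\}$$
is relatively compact in the neighbourhood of $K$ where $\varphi^*\beta=\beta_0$. Every backward trajectory in $E(c)\setminus C$ enters $U$, and once in $U$ it stays there. Define $\Phi=\varphi$ on $C\cap E(c)$, and for $z\in E(c)\setminus C$ put
$$\Phi(z)=\psi^t\circ\varphi\circ\psi_0^{-t}(z),\qquad\text{for any $t\ge0$ with }\psi_0^{-t}(z)\in U.$$

This does not depend on $t$, because $\varphi$ carries $X_0$ to $X$ on $U$. In particular $\Phi=\varphi$ on $U$. The same $t$ works for nearby points, so $\Phi$ is smooth. It is symplectic because the factors $e^{t}$ and $e^{-t}$ cancel. It satisfies $\Phi^{-1}(\Sigma)=C\cap E(c)$ because $\psi^t$ takes values in $M\setminus\Sigma$.

It remains to check injectivity off $C$. The map $\Phi$ sends a maximal backward trajectory of $X_0$ to a backward trajectory of $X$ that tends to $\Sigma$, and which is therefore maximal too. So if $\Phi(z)=\Phi(z')$, then $z$ and $z'$ have the same backward lifetime. For $t$ close to this lifetime, $\psi_0^{-t}(z)$ and $\psi_0^{-t}(z')$ lie in $U$ and have the same image under $\varphi$. Hence $z=z'$. This argument also shows that different ellipsoids have disjoint images. ∎

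## 5. Six, seven and eight balls

Normalise $\mathbb{CP}^2$ so that a line has area $1$. Its complex blow-up at $n=6,7,8$ general points is a del Pezzo surface. It contains $n$ disjoint smooth rational curves whose degree and multiplicities are obtained by permuting those in the table [De].

| $n$ | one curve | total degree $k$ | total multiplicity $m$ | $a$ |
|---|---|---|---|---|
| 6 | $(2;0,1^5)$ | 12 | 5 | $2/5$ |
| 7 | $(3;2,1^6)$ | 21 | 8 | $3/8$ |
| 8 | $(6;3,2^7)$ | 48 | 17 | $6/17$ |

Remove any tangency with an exceptional divisor by a small local translation, cut off away from that divisor. Project to $\mathbb{CP}^2$ and straighten the branches as in §1. The union is a curve of degree $k$ with $n$ nodes of multiplicity $m$.

Each component has $m$ branches at the nodes in total, and area exactly $ma$. In each row $a\le m/k$. Theorem B therefore gives packings by $n$ open balls of capacities $2/5$, $3/8$ and $6/17$, which are the maximal values [MP]. Each ball meets the obstruction curves, perturbed as above, in Hopf discs. This is [O, Theorem 2].
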